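# Upper bounds for Lebesgue constants associated with Leja points in the complex plane

Claude

*Autonomous unpublished manuscript*

**Abstract.** We extend the Andrievskii–Nazarov estimate for the Lebesgue constants $\Lambda_n$ of Leja points from the real line to all regular compact sets $K\subset\mathbb C$, at the price of a factor $\log^3 n$ in the exponent. In particular, $\Lambda_n\le\exp(C\log^4n)$ on every continuum and on every uniformly perfect set. We also prove that $\Lambda_n=O(n^C)$, with an absolute constant $C$, on every convex set and on every finite union of disjoint smooth Jordan curves and arcs. As far as we know, only subexponential growth had been established for these classes, outside the line and the disk.

*Key words:* Leja points, Lebesgue constants, Green function, harmonic measure.

*AMS classification:* 41A05, 30E10, 31A15.

## 1. Introduction

Let $K\subset\mathbb C$ be an infinite compact set and let $\|\cdot\|$ be the uniform norm on $K$. Given $x_0,x_1,\ldots\in K$, put $p_j(z)=\prod_{i<j}(z-x_i)$. For $0<\tau\le1$, the sequence is *$\tau$-quasi Leja* if
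$$|p_j(x_j)|\ge\tau\|p_j\|,\qquad j\ge1,$$
and it is a *Leja sequence* if this holds with $\tau=1$. Its $n$-th *Lebesgue constant* is
$$\Lambda_n=\max_{x\in K}\sum_{k=0}^{n-1}|\ell_{k,n}(x)|,\qquad \ell_{k,n}(x)=\frac{p_n(x)}{(x-x_k)\,p_n'(x_k)}.$$
Interpolation at $x_0,\dots,x_{n-1}$ loses at most a factor $1+\Lambda_n$ against the best polynomial approximation, and it magnifies errors in the data at most $\Lambda_n$ times. The growth of $\Lambda_n$ therefore governs both convergence and stability.

On the disk, where Leja points are explicit, the growth is at most linear [2, 4]. Taylor and Totik [7] proved that $\log\Lambda_n=o(n)$ for a wide class of planar sets, and Totik [8] proved it for all sets of positive capacity. Andrievskii and Nazarov [1] obtained polynomial bounds on uniformly perfect subsets of $\mathbb R$, with exponent $13/4$ for finite unions of intervals. Pouchol [5] lowered that exponent to about $1.6304$. He also showed that $\Lambda_n=O(n^\alpha)$ with $\alpha<1/2$ is impossible on any continuum.

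The upper bounds in [1] and [5] rest on a lemma about real numbers that is false for complex ones, and [1] leaves the complex setting open. That setting is the subject of this paper.

## 2. Main results

Let $\Omega$ be the unbounded component of $\overline{\mathbb C}\setminus K$ and let $\Gamma=\partial\Omega$. Let $g$ be the Green function of $\Omega$ with pole at infinity, extended by zero. We assume that $K$ is *regular*, that is, $g$ is continuous on $\mathbb C$. Following [1], put
$$G(\delta)=\max\{g(z):\operatorname{dist}(z,K)\le2\delta\},\qquad d=\operatorname{diam}K.$$

**Theorem 1.** *There is an absolute constant $C$ with the following property. If $K\subset\mathbb C$ is a regular compact set and $x_0,\dots,x_{n-1}\in K$ is $\tau$-quasi Leja, then for every $\delta\in(0,d]$,*
$$\Lambda_n\le\left[\frac{10\,n\,d}{\tau\delta}\,e^{nG(\delta)}\right]^{C\log^3(2n)}.$$

If $G(\delta)=O(\delta^\beta)$ for some $\beta>0$, the choice $\delta=dn^{-1/\beta}$ gives
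$$\Lambda_n\le\exp\big(C(K,\tau)\log^4n\big),\qquad n\ge2.$$
This covers all uniformly perfect sets (see [3, pp. 562–563]), and in particular all continua. Note that the exponent in Theorem 1 does not depend on $\tau$.

For two classes of sets the logarithms in the exponent can be removed.

**Theorem 2.** *Suppose that either*

*(i) $K$ is convex and is not a single point, or*

*(ii) $\Gamma$ is a finite union of pairwise disjoint $C^2$ Jordan curves and arcs.*

*Let $x_0,\dots,x_{n-1}\in K$ be $\tau$-quasi Leja with $x_j\in\Gamma$ for $j\ge1$. Then*
$$\Lambda_n\le C_1\,n^{C(1+\log(1/\tau))}.$$
*Here $C$ is absolute, and $C_1$ depends only on $\tau$ in case (i) and only on $K$ and $\tau$ in case (ii).*

For Leja sequences the condition $x_j\in\Gamma$ holds automatically, by the maximum principle. Thus $\Lambda_n$ grows at most polynomially on all ellipses, rectangles and convex polygons, uniformly in their shape. By the lower bound in [5], a power of $n$ is the correct type of estimate.

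One would like a polynomial bound on every uniformly perfect set. We neither prove nor disprove this: already for a polygon with a reentrant corner we have only Theorem 1. We have not optimized $C$, and for $K\subset\mathbb R$ the exponents of [1, 5] remain better than ours.

## 3. The idea of the proof

Let $n\ge2$. Append a point $x_n\in\Gamma$ with $|p_n(x_n)|=\|p_n\|$, and put
$$\sigma=\log\frac1\tau,\qquad \Delta=\tau\delta e^{-nG(\delta)},\qquad L=\log\frac{10nd}{\Delta},\qquad \varepsilon=\Delta e^{-L}.$$
Then $L\ge\sigma+nG(\delta)+\log(10n)$, $\ \varepsilon\le\Delta/(10n)$, and $\log(d/\varepsilon)\le2L$.

The Separation Lemma of [1] holds in the plane with the same proof. By the Bernstein–Walsh inequality,
$$|p_j(z)|\le\|p_j\|e^{nG(\delta)}\quad\text{if }\operatorname{dist}(z,K)\le2\delta,\ j\le n.\tag{3.1}$$
Cauchy's estimate gives $|p_j'|\le\|p_j\|e^{nG(\delta)}/\delta$ on the disk $B(x_j,\delta)$, so $p_j$ has no zero in $B(x_j,\Delta)$. Hence $|x_i-x_j|\ge\Delta$ for $i\ne j$. In particular, the closed disks $D_j=\overline{B(x_j,\varepsilon)}$ are disjoint.

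To a *block* of indices $[a,b)$, $0\le a\le b\le n$, we attach the superharmonic function
$$V_{a,b}(z)=\log\frac{|p_b(x_b)|}{|p_a(x_a)|}-\sum_{a\le j<b}\log|z-x_j|.$$
Clearly $V_{a,c}=V_{a,b}+V_{b,c}$. The quasi Leja property says that
$$V_{a,b}(x_b)=\log\frac{|p_a(x_b)|}{|p_a(x_a)|}\le\sigma.\tag{3.2}$$
By separation, $|V_{a,b}-V_{a,b}(x_i)|\le1$ on $D_i$ whenever $i\notin[a,b)$. Also, (3.2) gives $V_{i,i+1}(z)\le\sigma+\log(d/|z-x_i|)$. Therefore, for $a\le i$,
$$V_{a,i}\le L\ \text{ on }D_i,\qquad V_{i,i+1}\le3L\ \text{ off }\operatorname{int}D_i,\qquad V_{a,i+1}\le4L\ \text{ on }\partial D_i.\tag{3.3}$$

Let $F$ be the least number such that $F\ge L$ and, for every block,
$$V_{a,b}\le F\quad\text{outside the interiors of }D_a,\dots,D_{b-1}.\tag{3.4}$$
We need three properties of $F$.

First, *$F$ controls the Lebesgue constant*. On $\partial D_k$ we have $|p_n|\ge e^{-F}\|p_n\|$, so $|p_n'(x_k)|\ge e^{-F}\|p_n\|/\varepsilon$ by the minimum principle. By (3.1) and the maximum principle, $|p_n(x)/(x-x_k)|\le e^{nG(\delta)}\|p_n\|/\varepsilon$ on $K$. Hence
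$$\Lambda_n\le ne^{F+nG(\delta)}\le e^{F+L}.\tag{3.5}$$

Second, *$F$ also gives a lower bound*:
$$V_{a,b}\ge-2F\quad\text{on }K\cup D_0\cup\dots\cup D_n.\tag{3.6}$$
Indeed, $V_{a,b}=V_{0,b}-V_{0,a}$, and $V_{0,b}\ge-L$ on this set by (3.1). This proves (3.6) outside the open disks, and superharmonicity extends it inside.

Third, *it suffices to look at the nodes*:
$$F\le8L+F^*,\qquad\text{where }F^*=\max_{1\le k<b\le n}V_{k+1,b}(x_k)\ge0.\tag{3.7}$$
For $1\le a\le k<b$, (3.3) gives $V_{a,b}\le5L+F^*$ on $\partial D_k$. The maximum principle spreads this bound to the exterior of the disks. For $a=0$, add $V_{0,1}\le3L$.

Our plan is to estimate $F^*$ *in terms of $F$ itself*. The bounds (3.4) and (3.6) force the nodes of every block to be evenly spread, with an error of order $F$. Evenly spread nodes in turn yield $F^*\lesssim\sqrt{FL}\,\log^{3/2}n$ in general, and $F^*\le F/2+O(L)$ in the setting of Theorem 2. Either inequality bounds $F$.

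We use three lemmas. Write $\omega(z,\cdot,U)$ and $g_U$ for the harmonic measure and the Green function of a domain $U$. The standard facts about them can be found in [6].

**Lemma 1 (Record Lemma).** *Let $U\subset\overline{\mathbb C}$ be a domain bounded by finitely many circles and segments, none of which meets $D_a,\dots,D_{b-1}$. Let $H\ge0$ be harmonic in $U$ and continuous on $\overline U$, with $V_{j,b}\le H$ on $\partial U$ for $a\le j<b$. Put*
$$U_j=U\setminus\bigcup_{j\le i<b}D_i,\qquad\theta_j(z)=\omega(z,\partial D_j,U_j),$$
*with $\theta_j=0$ if $D_j\not\subset U$. Then*
$$V_{a,b}\le H+4L\sum_{a\le j<b}\theta_j\quad\text{in }U_a.$$

The name comes from Brownian motion: $\theta_j(z)$ is the probability that a path from $z$ reaches $D_j$ before it reaches a disk of larger index or leaves $U$.

**Lemma 2 (Energy Lemma).** *Let $O$ be a domain bounded by finitely many circles, and let $z\in O$ be finite. Let $S$ be a set of indices such that $B(x_j,\Delta/2)\subset O$ and $z\notin D_j$ for $j\in S$. Let $\theta_j^S$ be the harmonic measure of $\partial D_j$ at $z$ in $O\setminus\bigcup_{i\in S,\,i\ge j}D_i$. Then*
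$$\sum_{j\in S}(\theta^S_j)^2\le\frac3L\,\max_{j\in S}\,\max_{\xi\in D_j}g_O(\xi,z).$$

The last lemma is needed only for Theorem 2. It is an averaged form of the device of switching reference points from [1], whose probabilistic formulation is due to [5]. We add the option of a reference point that is not a node.

**Lemma 3 (Switching Lemma).** *Let $X^*$ lie outside all the disks $D_j$. For $a\le j<b$, let $\omega_j$ be a probability measure on $\{x_{j+1},\dots,x_b,X^*\}$. Assume that $\omega_{j-1}\le\omega_j$ away from $x_j$, and that at most $q$ nodes ever carry mass. Then*
$$V_{a,b}(z)\le\sum_{a\le j<b}\int\log\frac{|X-x_j|}{|z-x_j|}\,d\omega_j(X)+q\sigma+F\,\omega_{b-1}(\{X^*\}).$$

We call the $j$-th integral the *cost* of $x_j$.

## 4. Proofs of the three lemmas

**Proof of the Record Lemma.** Put $H_j=H+4L\sum_{j\le i<b}\theta_i$. We show by downward induction on $j$ that $V_{j,b}\le H_j$ in $U_j$. For $j=b$ this says that $H\ge0$.

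Let $j<b$. On $\partial U$ the inequality holds by assumption. If $j\le i<b$ and $D_i\subset U$, then $\partial D_i\subset U_{i+1}$. On this circle, (3.3) and the induction hypothesis give
$$V_{j,b}=V_{j,i+1}+V_{i+1,b}\le4L+H_{i+1}=H_i\le H_j.$$
Both functions are harmonic at the finite points of $U_j$, and $V_{j,b}\to-\infty$ at infinity. The maximum principle completes the step. ∎

**Proof of the Energy Lemma.** Remove the disks $D_j$, $j\in S$, from $O$ one at a time, in decreasing order of $j$. Let $O'$ and $O''=O'\setminus D_j$ be two consecutive domains. Let $\nu$ be the restriction of $\omega(z,\cdot,O'')$ to $\partial D_j$, so that $\nu$ has mass $\theta_j^S$. We use the classical identity
$$g_{O'}(z,\zeta)-g_{O''}(z,\zeta)=\int g_{O'}(\xi,\zeta)\,d\nu(\xi),\qquad\zeta\in O'.\tag{4.1}$$
Here $g_{O''}(z,\cdot)=0$ on $D_j$, and at $\zeta=z$ the left side is defined by continuity.

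Since $O'\supset B(x_j,\Delta/2)$, for $\xi,\zeta\in\partial D_j$ we have
$$g_{O'}(\xi,\zeta)\ge\log\frac{\Delta/2-\varepsilon}{2\varepsilon}\ge L-\log5\ge\frac L3.$$
So (4.1) gives $g_{O'}(z,\zeta)\ge\theta_j^SL/3$ on $\partial D_j$. Applying (4.1) again with $\zeta=z$, we get
$$(g_{O'}-g_{O''})(z,z)\ge(\theta_j^S)^2L/3.$$
The left sides telescope to $(g_O-g_{O_*})(z,z)$, where $O_*$ is the final domain. By the same identity, this is the integral of $g_O(\cdot,z)$ over the removed circles against $\omega(z,\cdot,O_*)$. It therefore does not exceed the maximum in the statement. ∎

**Proof of the Switching Lemma.** The cost of $x_j$ equals $V_{j,j+1}(z)-\int V_{j,j+1}\,d\omega_j$. So we must bound $\sum_j\int V_{j,j+1}\,d\omega_j$.

Fix a node $x_i$. Its masses $c_j=\omega_j(\{x_i\})$, $a\le j<i$, are nondecreasing in $j$. With $c_{a-1}=0$, summation by parts and (3.2) give
$$\sum_jc_jV_{j,j+1}(x_i)=\sum_j(c_j-c_{j-1})V_{j,i}(x_i)\le\sigma.$$
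The point $X^*$ is treated in the same way, using $V_{j,b}(X^*)\le F$. ∎

## 5. Proof of Theorem 1

Fix $1\le k<b\le n$ and let $z=x_k$. By (3.3), the Record Lemma applies to the block $[k+1,b)$ with $U=\overline{\mathbb C}\setminus D_b$ and $H\equiv L$. Thus
$$V_{k+1,b}(z)\le L+4L\sum_{k<j<b}\theta_j(z).\tag{5.1}$$
Split the indices into the blocks
$$J_t=\{j>k:\ b-2t<j\le b-t\},\qquad t=1,2,4,\dots$$
At most $N=\log_2(2n)$ of them are nonempty. Fix one that is, and let
$$O=\overline{\mathbb C}\setminus\bigcup_{b-t<i\le b}D_i.$$

We first show that
$$t\,g_O(z,\infty)\le6F.\tag{5.2}$$
For $t=1$ the left side is $\log(|z-x_b|/\varepsilon)\le2L$. For $t\ge2$, the function $V_{b-t+1,b}+(t-1)g_O(\cdot,\infty)$ is harmonic in $O$, including at infinity, and is at most $F$ on $\partial O$. Evaluating it at $z$ and using (3.6), we get $(t-1)g_O(z,\infty)\le3F$. This proves (5.2).

Next let $V$ be the function attached to the block $J_t$. Then
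$$V-\sum_{j\in J_t}g_O(\cdot,x_j)+|J_t|\,g_O(\cdot,\infty)$$
is harmonic in $O$, and it is at least $-2F$ on $\partial O$ by (3.6). Since $V(z)\le F$ and $|J_t|\le t$, (5.2) gives
$$\sum_{j\in J_t}g_O(z,x_j)\le9F.$$
Put $\gamma_j=\max_{D_j}g_O(\cdot,z)$. Harnack's inequality in $B(x_j,\Delta/2)$ gives $\gamma_j\le2g_O(x_j,z)$, so $\sum_{j\in J_t}\gamma_j\le18F$.

Arrange these numbers in decreasing order, $\gamma_{(1)}\ge\gamma_{(2)}\ge\cdots$. Let $S_m\subset J_t$ consist of the indices whose rank lies in $[2^m,2^{m+1})$. There are at most $N$ nonempty groups, and
$$\sum_m2^m\gamma_{(2^m)}\le2\sum_j\gamma_j\le36F.$$
Harmonic measure increases with the domain, so $\theta_j(z)\le\theta_j^{S_m}$ for $j\in S_m$. The Energy Lemma and two applications of the Cauchy–Schwarz inequality yield
$$\sum_{j\in J_t}\theta_j(z)\le\sum_m\Big(\frac3L\,2^m\gamma_{(2^m)}\Big)^{1/2}\le\Big(\frac{108\,NF}{L}\Big)^{1/2}.$$

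Summing over $t$ and using (5.1) and (3.7), we obtain
$$F\le9L+42N^{3/2}\sqrt{FL}\le9L+\frac F2+882N^3L.$$
Hence $F+L\le1800N^3L$, and (3.5) finishes the proof. ∎

## 6. Proof of Theorem 2

For a continuum $K_0\subset K$ we have the classical estimate $g(z)\le C\big(\operatorname{dist}(z,K_0)/\operatorname{diam}K_0\big)^{1/2}$. Take $\delta=d/n^2$. Then
$$L\le3\log n+\sigma+C_K.\tag{6.1}$$
In this section $C$ denotes absolute constants. The constants $C_K$ are absolute in case (i) and depend on $K$ in case (ii).

Fix $1\le k<b_0\le n$ and translate so that $x_k=0$. We must estimate $V_{k+1,b_0}(0)$. All blocks below satisfy $k<a\le b\le b_0$, so their nodes lie on $\Gamma$ and have modulus at least $\Delta$. Let $\eta\in(0,1/10)$ be a parameter to be chosen at the end, and let $\varphi=\pi/1000$.

In case (ii) we fix two more constants. Choose $\kappa$ so that, for all $\zeta,y\in\Gamma$, the distance from $y$ to the tangent line at $\zeta$ is at most $\kappa|y-\zeta|^2$. Then choose $r_0\le d$ so small that $\kappa r_0\le\sin\varphi$ and each set $\Gamma\cap\overline{B(\zeta,r_0)}$ is a single arc, on both halves of which the distance from $\zeta$ is monotone.

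### Counting the nodes of a block

Put $W=F-V_{a,b}$. This function is nonnegative and harmonic outside the disks of the block, and $W\le3F$ on $K$ by (3.6). Let $r\ge\Delta/4$, so that $r\ge5\varepsilon$.

**(a)** *If the nodes of the block lie in the closed upper half-plane and $R\ge r$, then*
$$\sum_{a\le j<b}\frac{R^2}{R^2+|x_j|^2}\le C\,\frac Rr\,W(-ir).\tag{6.2}$$

By Elementary Inequality 3, the sum is at most $4\big(W(-2iR)-W(-iR)\big)\le4W(-2iR)$. Since $W$ is nonnegative and harmonic in the half-plane $\operatorname{Im}z<-\varepsilon$, the ratio $W(-iy)/(y-\varepsilon)$ is nonincreasing in $y$. This proves (6.2).

**(b)** *In case (ii), let $\zeta\in\Gamma$ and $r\le r_0$, and suppose that $B(\zeta,r)$ contains no node of the block. Then*
$$b-a\le C_KF/r,\qquad\text{and}\qquad b-a\le C_KF/r^{2/3}\ \text{ if }\zeta\text{ is an endpoint of an arc of }\Gamma.\tag{6.3}$$

Harnack's inequality gives $W\le CF$ on $B(\zeta,r/2)$. The minimum principle gives $W\ge(b-a)g-L$ in $\Omega$ outside the disks of the block. Now $\Omega$ contains a disk of fixed radius touching $\Gamma$ at $\zeta$. At an endpoint it also contains a sector of opening $3\pi/2$ and fixed radius with vertex $\zeta$. Comparison with these domains shows that $\sup_{B(\zeta,r/2)}g$ is at least $r/C_K$, respectively $r^{2/3}/C_K$. This proves (6.3).

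### A bounded range of scales

**Lemma 4.** *Suppose that $|x_j|\ge r\ge\Delta$ for $a\le j\le b$.*

*In case (i), if $|x_b|\le Ar$, then $V_{a,b}(0)\le2\eta F+C(A,\eta)L$.*

*In case (ii), if $r\le r_0$, then $V_{a,b}(0)\le\eta F+C(K,r,\eta)(1+\sigma)$.*

*Proof in case (i).* Let $E$ be a segment of length $r$ issuing from $x_b$ along an outer normal to $K$. By convexity, $|\xi-y|\ge|x_b-y|$ for $\xi\in E$ and $y\in K$. So $E$ misses $0$ and the disks of the block, and (3.2) gives $V_{j,b}\le\sigma$ on $E$.

Put $U=B(0,R)\setminus E$. The harmonic measure at $0$ of the circle $|z|=R$ tends to zero as $R/r\to\infty$, at a rate depending only on $A$. Choose $R$ with $(A+2)r\le R\le C(A,\eta)r$ so that this measure is at most $\eta$ and the circle misses all the disks. The last requirement can be met because the diameters of the disks add up to less than $\Delta$.

Apply the Record Lemma with $H=\sigma$ on $E$ and $H=F$ on the circle:
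$$V_{a,b}(0)\le\sigma+\eta F+4L\sum_{j\in S}\theta_j(0),\qquad S=\{j\in[a,b):|x_j|<R\}.$$
Rotate so that $K$ lies in the closed upper half-plane. Harnack's inequality in $B(0,r-\varepsilon)$ gives $W(-ir/2)\le CF$, so $|S|\le CFR/r$ by (6.2). The Energy Lemma with $O=B(0,2R)$ gives
$$\sum_{j\in S}\theta_j(0)^2\le\frac3L\log\frac{4R}r.$$
Hence $4L\sum_{j\in S}\theta_j(0)\le C(A,\eta)\sqrt{FL}\le\eta F+C'(A,\eta)L$, as required.

*Proof in case (ii).* Let $\lambda>1$ and $0<s<r/(4\lambda)$. Mark $x_b$. Then, for $j=b-1,\dots,a$, mark $x_j$ if it is farther than $s$ from all nodes already marked. At most $C(d/s)^2$ nodes get marked.

Let $E_j$ be the union of the closed disks of radius $2s$ about the marked nodes $x_i$ with $i>j$. Let $\nu_j$ be the harmonic measure at $0$ of the component of $\overline{\mathbb C}\setminus E_j$ that contains $0$. Send each boundary point $\xi$ to the center $X(\xi)$ of largest index whose disk contains it, and let $\omega_j$ be the image of $\nu_j$. Adding a disk can only decrease the harmonic measure on the old boundary, so the Switching Lemma applies with $z=0$.

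A marked node costs at most $\log(d/r)$. Let $x_j$ be unmarked. The function
$$f(y)=\int\log|\xi-y|\,d\nu_j(\xi)-\log|y|$$
is subharmonic for $y\neq0$, and it is at most $\log(6d/r)$ on $\overline{B(x_j,r/2)}$. On $E_j$, which contains $\overline{B(x_j,s)}$, it equals minus the Green function of our component at $(0,\infty)$, or zero if the component is bounded. In either case $f\le0$ there.

The circular means of $f$ about $x_j$ are convex in the logarithm of the radius. Taking the radius $\lambda s$, we get
$$\int\log\max(|\xi-x_j|,\lambda s)\,d\nu_j(\xi)-\log|x_j|\le\frac{\log\lambda\,\log(6d/r)}{\log(r/(2s))}.$$
Moreover, $|X(\xi)-x_j|\le(1+2/\lambda)\max(|\xi-x_j|,\lambda s)$. So the cost of $x_j$ exceeds the right side by at most $2/\lambda$.

Choosing first $\lambda$ large and then $s$ small, we make this cost at most $\eta r/C_K$, with $C_K$ from (6.3). Since $b-a\le C_KF/r$, the unmarked nodes cost at most $\eta F$ in total. ∎

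### A long range of scales

In case (i), rotate so that $K$ lies in the closed upper half-plane. For $0\le m<1000$ put
$$\Sigma_m=\{0\}\cup\{y:\ m\varphi\le\arg y\le(m+1)\varphi\},\qquad\rho_m=\max\{|y|:y\in K\cap\Sigma_m\}.$$
Call a pair $R_1<R_2$ *admissible* if no $\rho_m$ lies in $(R_1/1000,\,1000R_2)$. In case (ii), the only admissible pair is $R_1=\Delta$, $R_2=r_0$.

**Lemma 5.** *Let $(R_1,R_2)$ be admissible. Suppose that $|x_j|\ge R_1$ for $a\le j\le b$ and that $|x_b|\le\eta R_2$. Then*
$$V_{a,b}(0)\le C_K\,\eta^{1/6}F+C(1+\sigma)L.$$

*Proof.* **The two arms.** Consider case (i). Call $\Sigma_m$ *long* if $\rho_m\ge1000R_2$. All points of $K$ of modulus at least $R_1$, including $x_a,\dots,x_b$, lie in long sectors. In particular $R_2\le d$. Let $\Sigma_p$ and $\Sigma_q$ be the first and the last long sectors.

We claim that a point $y\in\Gamma$ with $R_1\le|y|\le R_2$ cannot lie in $\Sigma_m$ with $p+3\le m\le q-3$. Suppose it does, and join $y$ by a segment to the farthest point of $K\cap\Sigma_p$. This segment lies in $K$ and subtends an angle at most $\pi-3\varphi$ at $0$. It therefore stays at distance greater than $R_1/1000$ from $0$. It crosses $\Sigma_{m-2}$, which must then be long. Likewise $\Sigma_{m+2}$ is long. But now $y$ is interior to a triangle contained in $K$, with one vertex at $0$ and the others in $\Sigma_{m\pm2}$. This contradiction proves the claim.

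Suppose first that the angle $\Sigma_p\cup\dots\cup\Sigma_q$ has opening at most $\pi/6$. Use a single reference point $X$, starting from $x_b$. For $j=b-1,\dots,a$, replace $X$ by $x_j$ whenever $|x_j|<|X|/1.1$. Such a node costs at most $\log(1+|X/x_j|)\le C\log|X/x_j|$. Every other node has nonpositive cost, because $1.1<2\cos(\pi/6)$. There are at most $CL$ replacements, so the Switching Lemma gives $V_{a,b}(0)\le C(1+\sigma)L$.

Otherwise, rotate so that the positive imaginary axis bisects this angle. The nodes of the block then lie in the closed upper half-plane. The *arms* $\mathcal A_+$ and $\mathcal A_-$ are the three extreme sectors of the angle on the right and on the left, respectively.

In case (ii), rotate so that the tangent at $0$ is the real axis, and put $\mathcal A_\pm=\{|\arg(\pm y)|\le\varphi\}$.

In both cases:

- each arm has opening at most $3\varphi<0.01$;
- every point of $\Gamma$ with $R_1\le|y|\le R_2$ lies in an arm;
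- there is $c>0$ such that $0.96\,c|y|\le\pm\operatorname{Re}y\le c|y|$ on $\mathcal A_\pm$.

**The reference points.** We keep one reference point $X_\pm$ in each arm, with weights as in [1]:
$$\alpha_\pm=\frac{|\operatorname{Re}X_\mp|}{|\operatorname{Re}X_+|+|\operatorname{Re}X_-|}.$$
The mean $Z=\alpha_+X_++\alpha_-X_-$ is purely imaginary, and
$$0.96\,\alpha_\mp|X_\mp|\le\alpha_\pm|X_\pm|,\qquad\alpha_+|X_+|^2+\alpha_-|X_-|^2\le2|X_+X_-|.\tag{6.4}$$

Initially one reference point is $x_b$. The other is a point $X^*$ of the opposite arm, outside all the disks, with $R_2/2\le|X^*|\le R_2$. In case (ii) we take $X^*$ real. Its weight is at most $3\eta$.

For $j=b-1,\dots,a$, let $\omega_j=\alpha_+\delta_{X_+}+\alpha_-\delta_{X_-}$ be given by the current pair. If $x_j\in\mathcal A_\pm$ and $|x_j|<|X_\pm|/1.1$, we call $x_j$ a *switch*, and it replaces $X_\pm$ for all smaller indices. This decreases $|\operatorname{Re}X_\pm|$, and hence decreases the weight of the other point. So the Switching Lemma applies with $z=0$.

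Each switch divides $|X_+X_-|$ by more than $1.1$, so there are at most $CL$ switches. By (6.4), a switch $y\in\mathcal A_\pm$ costs at most $\log(1+3|X_\pm/y|)\le C\log|X_\pm/y|$. These costs telescope to at most $CL$. It remains to show that the other nodes cost at most $C_K\eta^{1/6}F$ in total.

**The cost of the other nodes.** Let $y=x_j$ not be a switch. Its cost is
$$h(y)=\alpha_+\log|1-X_+/y|+\alpha_-\log|1-X_-/y|.$$
Suppose that $|y|\le R_2$, say $y\in\mathcal A_+$. Apply Elementary Inequality 1 to $X_+/y$ and Elementary Inequality 2 to $X_-/y$:
$$h(y)\le\max\Big\{-\operatorname{Re}\frac Zy,\ \ -\alpha_+\operatorname{Re}\frac{X_+}y+\frac{\alpha_-|X_-|}{\sqrt2\,|y|}\Big\}.$$
The second expression is negative by (6.4). If $|y|>R_2$, then Elementary Inequality 2 and (6.4) give
$$h(y)\le-\operatorname{Re}\frac Zy+\frac{|X_+X_-|}{|y|^2}.$$
Finally, $\operatorname{Re}(Z/y)=\operatorname{Im}Z\cdot\operatorname{Im}y/|y|^2$. In case (i) this is nonnegative. In case (ii) its modulus is at most $2\kappa^2|X_+X_-|$.

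Consider a maximal block of consecutive nodes containing no switch. The pair $X_\pm$ is constant on it. Put $\rho=\max|X_\pm|$ and $\rho'=\min|X_\pm|$, and let $\mathcal A$ be the arm of the reference point of modulus $\rho$. The block has no node in $\mathcal A$ of modulus less than $\rho/1.1$. We claim that its total cost is at most
$$C_KF(\rho'/R_2)^{1/3}.\tag{6.5}$$

In case (i), the arm $\mathcal A$ contains a long sector, hence a point $\zeta\in K$ with $|\zeta|=\rho/2$. One of the two arcs of the circle $|z|=\rho/2$ from $\zeta$ to $-i\rho/2$ avoids the other arm. This arc stays at distance at least $\rho/5$ from all nodes of the block. Harnack's inequality along it gives $W(-i\rho/2)\le CF$, where $W$ now refers to this block. Only nodes with $|y|>R_2$ can have positive cost. By (6.2) with $R=R_2$, the total cost is at most
$$\rho\rho'\sum_{|x_j|>R_2}|x_j|^{-2}\le\rho\rho'\,\frac{CF}{\rho R_2}=\frac{CF\rho'}{R_2}.$$

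In case (ii), each node costs at most $C_K\rho\rho'$. If $\Gamma\cap\mathcal A$ contains a point $\zeta$ of modulus $\rho/2$, then $B(\zeta,\rho/4)$ is free of nodes of the block. By (6.3) the block has at most $C_KF/\rho$ nodes. Otherwise the half of $\Gamma\cap\overline{B(0,r_0)}$ lying in $\mathcal A$ terminates at an endpoint $e$ of $\Gamma$ with $|e|<\rho/2$, possibly $e=0$. Then $B(e,\rho'/2)$ is free of nodes of the block, so the block has at most $C_KF(\rho')^{-2/3}$ nodes. Either way, (6.5) follows.

We have $(\rho')^2\le|X_+X_-|$. This product starts at a value at most $\eta R_2^2$ and decreases geometrically with the switches. So the bounds (6.5) add up to at most $C_K\eta^{1/6}F$. ∎

### Conclusion

We partition $[\Delta,d]$ into at most $2001$ intervals of two kinds, *short* and *admissible*.

In case (i), the short intervals are the components of
$$[\Delta,d]\cap\bigcup_m\big(\eta\rho_m/1000,\ 1000\rho_m\big).$$
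The ratio of the endpoints of each is at most $A=(10^6/\eta)^{1000}$. If one of the remaining intervals has endpoints $r'\le r''$, then the pair $(r',r''/\eta)$ is admissible.

In case (ii), the short interval is $(\eta r_0,d]$ and the admissible one is $[\Delta,\eta r_0]$. Here we assume $n$ so large that $\Delta<\eta r_0$. Since $\eta$ will depend only on $K$, Theorem 1 covers the finitely many other values of $n$.

The numbers $\mu_j=\min_{j\le i\le b_0}|x_i|$, $k<j\le b_0$, are nondecreasing in $j$. For each interval $I$ of the partition, the indices with $\mu_j\in I$, if any, form a range $a\le j\le b$. On this range $|x_j|\ge\inf I$, and $|x_b|=\mu_b\in I$. So $V_{a,b}(0)$ is bounded by Lemma 4 if $I$ is short, and by Lemma 5 otherwise.

The quantity $V_{k+1,b_0}(0)$ is the sum of these terms and of at most $2000$ single steps $V_{b,b+1}(0)$, each at most $3L$ by (3.3). Together with (3.7), this gives
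$$F\le C_K\eta^{1/6}F+\begin{cases}C(\eta)(1+\sigma)L&\text{in case (i)},\\[2pt] C(1+\sigma)L+C(K,\eta)(1+\sigma)&\text{in case (ii)}.\end{cases}$$
Choose $\eta$ so that $C_K\eta^{1/6}\le1/2$. In case (i) this $\eta$ is absolute. Theorem 2 now follows from (3.5) and (6.1). ∎

## 7. Appendix: Elementary inequalities

**Elementary Inequality 1.** *If $|\zeta|\le1.1$ and $|\arg\zeta|\le0.01$, then $\log|1-\zeta|\le-\operatorname{Re}\zeta$.*

Put $u=2\operatorname{Re}\zeta\in[0,2.2]$. The function
$$\frac{e^{-u}-1+u}{u^2}=\int_0^1(1-t)e^{-tu}\,dt$$
is decreasing and exceeds $0.27$ at $u=2.2$. Also $0.27u^2=1.08(\operatorname{Re}\zeta)^2\ge|\zeta|^2$. Hence $e^{-u}\ge1-u+|\zeta|^2=|1-\zeta|^2$.

**Elementary Inequality 2.** *For every $\zeta\in\mathbb C$,*
$$\log|1-\zeta|\le\max\big(-\operatorname{Re}\zeta,\ |\zeta|/\sqrt2\big)\qquad\text{and}\qquad\log|1-\zeta|\le-\operatorname{Re}\zeta+|\zeta|^2/2.$$

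If $v\ge0$ denotes the maximum, then $|1-\zeta|^2\le1+2v+2v^2\le e^{2v}$. The second bound is $\log t\le t-1$ with $t=|1-\zeta|^2$.

**Elementary Inequality 3.** *If $\operatorname{Im}x\ge0$ and $R>0$, then*
$$\log\frac{|x+2iR|}{|x+iR|}\ge\frac t4,\qquad\text{where }t=\frac{R^2}{R^2+|x|^2}.$$

We have $|x+2iR|^2-|x+iR|^2\ge3R^2$ and $|x+iR|^2\le2(R^2+|x|^2)$. So the left side is at least $\frac12\log(1+\frac32t)$, which is at least $t/4$ for $0\le t\le1$.
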